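\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\R}{\mathrm{R}}
\newcommand{\rg}{\mathrm{R}\Gamma}
\newcommand{\so}{\mathscr{O}}
\newcommand{\sg}{\mathscr{G}}
\newcommand{\sff}{\mathscr{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\wotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\eet}{\text{\rm\'et}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\colim}{colim}
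\DeclareMathOperator{\spe}{sp}

\begin{document}
\title[A short proof of arithmetic duality for analytic curves]
{A short proof of arithmetic duality for $p$-adic pro-\'etale cohomology of analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colmez, Gilles and Nizio{\l} that the $p$-adic
pro-\'etale cohomology of a smooth proper, Stein, or affinoid dagger curve over a finite
extension of $\Q_p$ satisfies Poincar\'e duality. The only local computation concerns the
disc. Its cohomology is obtained from Kummer theory and the logarithm, and its cup product
is found by pairing with the classes of rational points. Syntomic and Hyodo--Kato
cohomologies, $(\varphi,\Gamma)$-modules, and the Fargues--Fontaine curve are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
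This paper derives arithmetic duality for $p$-adic analytic curves from classical facts
about local fields and algebraic curves.

\subsection{Statement of the main theorem}
Fix a prime $p$ and a finite extension $K$ of $\Q_p$. The following result is due to
Colmez, Gilles and Nizio{\l} \cite[Th.~1.1]{CGN}.

\begin{theorem}\label{main}{\rm (Arithmetic Poincar\'e duality)}
Let $X$ be a smooth, geometrically irreducible dagger curve over $K$ which is proper,
Stein, or affinoid.
\begin{enumerate}
\item There is a natural isomorphism of solid $\Q_p$-vector spaces
$\Tr_X:H^4_c(X,\Q_p(2))\iso\Q_p$.
\item For all $i,j\in\Z$, the cup product and $\Tr_X$ induce isomorphisms of solid
$\Q_p$-vector spaces
\begin{align*}
\gamma_{X,i}&: H^i(X,\Q_p(j))\iso H^{4-i}_c(X,\Q_p(2-j))^*,\\
\gamma^c_{X,i}&: H^i_c(X,\Q_p(j))\iso H^{4-i}(X,\Q_p(2-j))^*.
\end{align*}
\item These spaces are finite dimensional if $X$ is proper. If $X$ is Stein, $H^i$ is
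nuclear Fr\'echet and $H^i_c$ is of compact type. If $X$ is affinoid, $H^i$ is of compact
type and $H^i_c$ is nuclear Fr\'echet.
\end{enumerate}
\end{theorem}

Here cohomology is pro-\'etale and $(-)^*=\underline{\Hom}_{\Q_p}(-,\Q_p)$. The trace is
normalized by the classes of points (Section~\ref{traces}).

\begin{remark}(\emph{Earlier proofs.})
The proof in \cite{CGN} computes cohomology through syntomic comparison theorems, with and
without support. It reduces to discs and annuli, then to their boundaries, where an
explicit reciprocity law is proved with $(\varphi,\Gamma)$-modules. Li \cite{Li} extended
the theorem to all dimensions by Galois descent from the duality on the Fargues--Fontaine
curve of \cite{CGN2}. That duality rests on the comparison theorems and on Hyodo--Kato and
de Rham dualities, as do the computations with which Colmez, Gilles, Li and Nizio{\l}
revisit the subject in \cite[Sec.~6]{CGLN}. Ansch\"utz, Le Bras and Mann \cite{ALM} obtain
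a derived duality from a six functor formalism for solid sheaves on the Fargues--Fontaine
curve.

The proof below is limited to curves. All it takes from $p$-adic Hodge theory is Tate's
computation of the Galois cohomology of $C(k)$.
\end{remark}

\subsection{The proof of Theorem \ref{main}}
Write $\PP=D\sqcup B$, where $D=\{|T|<1\}$ and $B=\{|T|\geq1\}$. For an analytic function
$f$, let $\delta(f)\in H^1(-,\Q_p(1))$ be the Kummer class of ``$\exp f$''. Let
$\lambda\in H^1(K,\Q_p)$ be the logarithm of the cyclotomic character.

$\bullet$ \emph{Cohomology of discs.} By Kummer theory, the geometric $H^1$ of a closed
disc is given by its units. If we allow the radius to shrink, $\exp$ and $\log$ identify
units with functions, up to a power of $p$. Tate's computation then shows that the
nonconstant classes on a disc over $K$ are the $\delta(f)$ and the $\delta(f)\cup\lambda$.

$\bullet$ \emph{Duality for an open disc.} What has to be proved is the reciprocity law
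\[
\Tr_D\big(\delta(f)\cup\lambda\cup\partial\delta(g)\big)=\pm\Tr_{K/\Q_p}\res(f\,dg),
\]
for functions $f$ on $D$ and $g$ near $B$. It is enough to test it on $g=\log(1-x/T)$,
$x\in D(K)$. Then $\partial\delta(g)$ is the class of the divisor $(x)-(0)$, and by local
class field theory the left side is $\pm\Tr_{K/\Q_p}(f(x)-f(0))$. So is the right side, by
Cauchy's formula. This is the main simplification.

$\bullet$ \emph{Reductions.} After a finite extension of $K$, an affinoid curve is the
complement of finitely many open discs in a projective curve, and the five lemma gives
duality for it. A Stein curve is a union of affinoids. We control the limit by showing
that the classes $\delta(f)$ and $\delta(f)\cup\lambda$ fill up the cohomology of an
affinoid up to finite dimension.

\begin{remark}(\emph{Sources of the ideas.})
The description of the arithmetic cohomology of a disc and the form of the reciprocity law
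were found in \cite{CGN}. The appearance of functions in geometric pro-\'etale cohomology
goes back to \cite{CN,LB}, and Kummer theory is applied to discs in \cite[App.~A]{CDN}.
Compactifying a curve by discs is a device of van der Put and Coleman \cite{vdP,Col}, also
used in \cite{CGN}. Testing a linear form on Cauchy kernels is the classical method in the
duality theory of analytic functions (K\"othe; Morita and Murase in the $p$-adic case).
That the passage to Stein spaces is delicate for compact supports is pointed out in
\cite{Li}. No result of \cite{CGN} or of its sequels is used in our proofs.
\end{remark}

\subsubsection*{Notation and conventions}
We write $C$ for the completion of an algebraic closure $\overline K$ of $K$,
$\sg_K=\Gal(\overline K/K)$, and $H^i(K,-)=H^i(\sg_K,-)$. We set
$\lambda=\log\chi\in H^1(K,\Z_p)$, where $\chi$ is the cyclotomic character. The Kummer
class in $H^1(-,\Z_p(1))$ of a unit $u$ is $\kappa(u)$. The words open, compact and
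neighborhood refer to the Berkovich topology. Radii of discs belong to $p^{\Q}$.
Coefficients $\Q_p(j)$ are omitted when they are clear. ``Nuclear'' has its classical
meaning.

\section{Functional analysis}\label{FA}
Fr\'echet spaces and spaces of compact type over $\Q_p$ embed fully faithfully into solid
$\Q_p$-vector spaces. We use the following standard facts; see \cite[Sec.~1]{ST} and
\cite[Sec.~3]{RR}.
\begin{itemize}
\item[(F1)] The functor $V\mapsto V^*$ exchanges nuclear Fr\'echet spaces and spaces of
compact type. On these it is the strong dual, and $V\iso V^{**}$. Both classes are stable
under finite direct sums and direct summands. The same functor is an anti-equivalence
between Smith spaces and Banach spaces.
\item[(F2)] A finite dimensional subspace of a Fr\'echet space is a direct summand
(Hahn--Banach). Smith spaces, in particular finite dimensional spaces, are projective.
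\item[(F3)] (Mittag-Leffler) A projective sequence of Banach spaces whose transition maps
have dense image has $\R^1\lim=0$ in solid vector spaces.
\end{itemize}
By (F1), in the presence of claim (3) of Theorem~\ref{main}, the maps $\gamma$ are
isomorphisms if and only if their transposes $\gamma^c$ are.

A map of Fr\'echet spaces is \emph{compact} if it sends some open lattice into a compact set.

\begin{lemma}\label{limit}
Let $V_1\to V_2\to\cdots$ be compact maps of Fr\'echet spaces. Assume that
$N_n:=\bigcup_{m\geq n}\ker(V_n\to V_m)$ is finite dimensional for every $n$. Then the
solid vector space $V=\colim_nV_n$ is of compact type, $V^*=\lim_nV_n^*$, and
$\R^1\lim_nV_n^*=0$.
\end{lemma}
\begin{proof}
Each $N_n$ is killed by a single transition map, so the ind-system is isomorphic to
$\{V_n/N_n\}$. We may therefore assume that the maps are injective. The locally convex
inductive limit is then of compact type by definition. Each of its compact subsets comes
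from a bounded subset of some $V_n$ \cite[Lemma~16.9]{NFA}, hence from a compact subset of
$V_{n+1}$. So it is also the solid colimit. The formula for $V^*$ is formal.

Choose an open lattice of $V_n$ whose image in $V_{n+1}$ has compact closure $\Lambda_n$.
Then $S_n=\Lambda_n[1/p]$ is a Smith space, and we have injections
$V_n\to S_n\to V_{n+1}$. Thus $\{V_n^*\}$ is pro-isomorphic to the system of Banach spaces
$\{S_n^*\}$. The map $S_{n+1}^*\to S_n^*$ has dense image by Hahn--Banach, because its
transpose $S_n\to S_{n+1}$ is injective. Now apply (F3).
\end{proof}

\section{Galois cohomology of $K$}
We need three classical results.
\begin{itemize}
\item[(G1)] (Local duality, \cite[II.5]{CG}) The spaces $H^i(K,\Q_p(j))$ are finite
dimensional and vanish for $i>2$. The invariant map $\Tr_K:H^2(K,\Q_p(1))\iso\Q_p$ commutes
with corestriction and puts $H^i(K,\Q_p(j))$ and $H^{2-i}(K,\Q_p(1-j))$ in perfect duality.
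The analogous finiteness and duality hold for finite Galois modules.
\item[(G2)] (Local reciprocity, \cite[XIV]{CL}) For $u\in\so_K^\times$ we have
$\Tr_K(\kappa(u)\cup\lambda)=\pm\log\mathrm{N}_{K/\Q_p}(u)$, with a sign independent of $u$.
\item[(G3)] (Tate, \cite[\S3]{Tate}) We have $H^0(K,C)=K$ and $H^1(K,C)=K\lambda$. All other
groups $H^i(K,C(k))$, $k\in\Z$, vanish.
\end{itemize}
By (G3), the continuous cochains of $\sg_K$ in $C(k)$ form a complex of $K$-Banach spaces
with finite dimensional cohomology. Its differentials thus have closed image. Closed
subspaces of $K$-Banach spaces are complemented, so this complex is continuously homotopy
equivalent to its cohomology. Taking the completed tensor product with a $K$-Banach space
$V$, we get an isomorphism of solid vector spaces
\begin{equation}\label{tate}
V\otimes_KH^i(K,C(k))\iso H^i(K,V\wotimes_KC(k)).
\end{equation}

\section{Pro-\'etale cohomology}
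\subsection{Definitions}
We use the definitions of \cite[Sec.~4.1, 5.1]{CGN}. For a rigid space $W$ over $K$, the
solid complex $\rg(W,\Q_p(j))$ sends an extremally disconnected set $S$ to the pro-\'etale
cohomology of $W\times S$. It satisfies descent in $W$. For $W$ compact,
\[
\rg(W,\Q_p(j))=\big(\R\lim\nolimits_n\rg_{\eet}(W,\Z/p^n(j))\big)[1/p],
\]
where the \'etale complexes are discrete.

Let $W$ be a smooth curve without boundary, and let $Z\subset W$ be compact. Set
\begin{gather*}
\rg_Z(W)=\mathrm{fib}\big(\rg(W)\to\rg(W\setminus Z)\big),\qquad
\rg_c(W)=\colim_Z\rg_Z(W),\\
\rg(Z^\dagger)=\colim_{W'}\rg(W'),\qquad \rg_c(Z^\dagger)=\rg_Z(W),
\end{gather*}
where $W'$ runs over the open neighborhoods of $Z$. By excision, $\rg_Z(W)=\rg_Z(W')$. A
smooth dagger affinoid curve is such a germ $Z^\dagger$, with $Z$ an affinoid domain. A
proper or Stein dagger curve has the cohomology of the associated rigid curve. The
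pairings in Theorem~\ref{main} are induced by the cup products
$\rg(W')\otimes\rg_Z(W')\to\rg_Z(W')$.

\subsection{Classes attached to functions}
Let $W$ be a reduced affinoid. The map $f\mapsto\kappa(\exp(p^2f))$ defines compatible
homomorphisms $\so^+(W)/p^n\to H^1_{\eet}(W,\mu_{p^n})$. The groups
$H^0_{\eet}(W,\mu_{p^n})$ are finite, so the targets have limit $H^1(W,\Z_p(1))$. Passing
to the limit and dividing by $p^2$, we obtain a map of solid vector spaces
\[
\delta:\so(W)\to H^1(W,\Q_p(1)).
\]
It is functorial in $W$, and $\delta(\log u)=\kappa(u)$ if $|u-1|<1$ on $W$. Since
$H^0(-,\Q_p(1))$ vanishes on all rigid spaces over $K$, the presheaf $H^1(-,\Q_p(1))$ is a
sheaf. Hence $\delta$ extends to all reduced $W$, and to germs $Z^\dagger$. We set
\[
\delta_1(f)=\delta(f),\qquad \delta_2(f)=\delta(f)\cup\lambda.
\]
When $W$ is a point, (G2) becomes
\begin{equation}\label{cft}
\Tr_K(\delta(a)\cup\lambda)=\pm\Tr_{K/\Q_p}(a),\qquad a\in K.
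\end{equation}

\subsection{Cohomology of discs}
For a disc $\Delta$ over $K$, restriction to the center gives decompositions
\[
\so(\Delta)=K\oplus\so(\Delta)_0,\qquad
H^i(\Delta,\Q_p(j))=H^i(K,\Q_p(j))\oplus\wt H^i(\Delta,\Q_p(j)).
\]

\begin{proposition}\label{discs}
Let $\Delta$ be an open disc or a closed dagger disc. For $i=1,2$, the map
$\delta_i:\so(\Delta)_0\to\wt H^i(\Delta,\Q_p(1))$ is an isomorphism of solid vector
spaces. All other groups $\wt H^i(\Delta,\Q_p(j))$ vanish.
\end{proposition}
\begin{proof}
(i) \emph{Kummer theory.} Let $B_r$ be the affinoid disc of radius $r$, with Gauss norm
$|\cdot|_r$. Consider the $\sg_K$-modules
\[
M_r=\{f\in\so(B_{r,C}):f(0)=0,\ |f|_r\leq1\},\qquad
E_r=\{u\in\so(B_{r,C})^\times:u(0)=1\}.
\]
For a smooth affinoid curve over $C$, the groups $H^q_{\eet}(-,\mu_{p^n})$ vanish for
$q\geq2$ (\cite[\S6.1]{Ber}, \cite[Prop.~5.1.2]{LRZ}). Since $\mathrm{Pic}(B_{r,C})=0$ and
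$C^\times$ is divisible, $H^1_{\eet}(B_{r,C},\mu_{p^n})=E_r/p^n$. So the fiber of the
restriction of $\rg_{\eet}(B_{r,C},\Z/p^n(j))$ to the center is $(E_r/p^n)(j-1)[-1]$,
compatibly with $n$ and $r$.

Fix $i$ and $j$. For a $\sg_K$-module $M$ whose quotients $M/p^n$ are discrete Galois
modules, put
\[
\Phi(M)=H^{i-1}\big(\R\lim\nolimits_n\rg(\sg_K,(M/p^n)(j-1))\big)[1/p].
\]
This is an additive functor to solid vector spaces. Galois descent and \eqref{tate} give,
respectively,
\[
\Phi(E_r)=\wt H^i(B_r,\Q_p(j)),\qquad
\Phi(M_r)=\so(B_r)_0\otimes_KH^{i-1}(K,C(j-1)).
\]

(ii) \emph{Exponential and logarithm.} Define $e:M_r\to E_r$ by $e(f)=\exp(p^2f)$. Let
$r<s$. Every $u\in E_s$ satisfies $|u-1|_s<1$, hence $|u-1|_r<r/s$. So $|\log u|_r$ is
bounded independently of $u$, and for some $N$ we have a map $\ell=p^N\log:E_s\to M_r$.
Both $e$ and $\ell$ are equivariant homomorphisms. The composites $\ell e:M_s\to M_r$ and
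$e\ell:E_s\to E_r$ are $p^{N+2}$ times the restriction maps. Consequently the kernel and
the cokernel of
\[
p^{-2}\Phi(e):\Phi(M_r)\to\Phi(E_r)
\]
form systems, indexed by $r$, in which all transition maps are zero.

By (G3), $\Phi(M_r)=0$ unless $j=1$ and $i=1,2$. In these two cases
$\Phi(M_r)=\so(B_r)_0$ and $p^{-2}\Phi(e)=\pm\delta_i$. For $i=1$ this is the definition of
$\delta$. It follows for $i=2$ because $\Phi(e)$ and Galois descent commute, up to sign,
with the cup product by $\lambda$.

(iii) \emph{Limits.} For a closed dagger disc, take the colimit as $r$ decreases to its
radius. For an open disc, take the limit as $r$ increases to its radius. By (ii) and (F3),
$\R^1\lim_r\Phi(E_r)=\R^1\lim_r\Phi(M_r)=0$ in every degree. Hence
$\wt H^i(\Delta,\Q_p(j))=\lim_r\Phi(E_r)=\lim_r\Phi(M_r)$.
\end{proof}

\section{Trace maps and pairings}
\subsection{Classes of points}\label{traces}
Let $X$ be as in Theorem~\ref{main}, and let $x\in X(K)$. If $t$ is a local parameter at
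$x$, the boundary of $\kappa(t)$ is a class $[x]\in H^2_{\{x\}}(X,\Z_p(1))$. It does not
depend on $t$, since the Kummer class of a unit extends across $x$. We choose the sign of
boundary maps so that $[x]$ is the usual cycle class on a projective curve. The image of
$[x]$ in $H^2_c(X,\Q_p(1))$ is denoted in the same way.

Now let $x\in X(L)$, with $L\subset\overline K$ finite over $K$. Let
$b_L\in H^2(L,\Q_p(1))$ be the class with $\Tr_L(b_L)=1$, and set
\[
\theta_x=\cores_{L/K}(b_L\cup[x])\in H^4_c(X,\Q_p(2)).
\]
By the projection formula, $\theta_x$ does not change when $L$ is enlarged. We will prove
claim (1) of Theorem~\ref{main} in the following precise form:
\begin{equation}\label{trace}
\text{$\theta_x$ is independent of $x\in X(\overline K)$ and is a basis of $H^4_c(X,\Q_p(2))$.}
\end{equation}
The trace is then defined by $\Tr_X(\theta_x)=1$. It is visibly compatible with open
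immersions and with corestriction. For a proper curve $Y$, the classical trace
\[
H^4(Y,\Q_p(2))\simeq H^2(K,H^2(Y_C,\Q_p(2)))\simeq H^2(K,\Q_p(1))\simeq\Q_p
\]
sends every $\theta_x$ to $1$, because a point of $Y_C$ has degree $1$. So \eqref{trace}
holds for $Y$, and $\Tr_Y$ is the classical trace.\footnote{Since affinoid curves embed in
projective ones, there is only one system of traces that is compatible with open
immersions and classical on proper curves. Thus $\Tr_X$ is the trace of \cite{CGN}.}

\subsection{Complementary subsets of a proper curve}
Let $Y$ be a smooth projective curve, $Z\subset Y$ a compact subset, and $U=Y\setminus Z$.
The open neighborhoods of $Z$ are the complements of the compact subsets of $U$. The
definitions therefore give long exact sequences
\begin{gather}
\cdots\to H^i_c(U)\to H^i(Y)\to H^i(Z^\dagger)\xrightarrow{\partial}H^{i+1}_c(U)\to\cdots,
\label{A}\\
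\cdots\leftarrow H^{4-i}(U)\leftarrow H^{4-i}(Y)\leftarrow H^{4-i}_c(Z^\dagger)
\leftarrow H^{3-i}(U)\leftarrow\cdots.\label{B}
\end{gather}
We take coefficients $\Q_p(j)$ in the first and $\Q_p(2-j)$ in the second. Corresponding
terms are paired into $H^4(Y,\Q_p(2))$.

\begin{lemma}\label{adjoint}
Corresponding arrows of \eqref{A} and \eqref{B} are adjoint up to sign.
\end{lemma}
\begin{proof}
We check this on $S$-valued points, for $S$ extremally disconnected. Let $\sff_j$ be the
derived direct image of $\Q_p(j)$ from the pro-\'etale site of $Y\times S$ to the compact
Hausdorff space $|Y|$. Let $u$ and $z$ be the inclusions of $U$ and $Z$. Then \eqref{A} is
the cohomology sequence of the triangle $u_!u^*\sff_j\to\sff_j\to z_*z^*\sff_j$. Applying
$\R\Hom(-,\sff_2)$ to this triangle gives
\[
\rg_Z(Y,\sff')\to\rg(Y,\sff')\to\rg(U,\sff'),\qquad
\sff'=\R\mathscr{H}om(\sff_j,\sff_2).
\]
The two cohomology sequences are adjoint up to sign for the composition pairings. Finally,
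the product defines a map $\sff_{2-j}\to\sff'$. It maps \eqref{B} to the cohomology
sequence of the last triangle and turns composition into cup product.
\end{proof}

\section{Poincar\'e duality for an open disc}
Let $D=\{|T|<1\}$ and $B=\PP\setminus D$. We view $B$ as a closed disc with center
$\infty$. Thus $\so(D)_0$ consists of the series $f=\sum_{m\geq1}a_mT^m$ converging for
$|T|<1$, and $\so(B^\dagger)_0$ consists of the series $g=\sum_{m\geq1}c_mT^{-m}$
converging for $|T|\geq r$, for some $r<1$. The first space is nuclear Fr\'echet, the second
is of compact type, and they are dual under $\Tr_{K/\Q_p}\sum a_mc_m$. Since
$1/m\leq|m|\leq1$, the operator $T\frac{d}{dT}$ is an automorphism of $\so(D)_0$. Hence the
pairing
\begin{equation}\label{residue}
(f,g)\mapsto\Tr_{K/\Q_p}\res(f\,dg)=-\Tr_{K/\Q_p}\sum\nolimits_{m\geq1}m\,a_mc_m
\end{equation}
is perfect as well.

\subsection{Arithmetic duality theorem}
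\begin{proposition}\label{dualD}
Theorem~\ref{main} holds for $D$.
\end{proposition}
\begin{proof}
We use \eqref{A} for $\PP=D\sqcup B$. We have
\[
H^i(\PP,\Q_p(j))=H^i(K,\Q_p(j))\oplus\big(H^{i-2}(K,\Q_p(j-1))\cup[0]\big).
\]
The first summand maps isomorphically onto the constant classes of $B^\dagger$, and the
second lifts to $H^i_c(D,\Q_p(j))$. Therefore $\partial$ is injective on
$\wt H^{i-1}(B^\dagger,\Q_p(j))$ and
\begin{equation}\label{Hc}
H^i_c(D,\Q_p(j))=\big(H^{i-2}(K,\Q_p(j-1))\cup[0]\big)\oplus
\partial\wt H^{i-1}(B^\dagger,\Q_p(j)).
\end{equation}
Together with Proposition~\ref{discs}, this proves claim (3). It also gives
$H^4_c(D,\Q_p(2))\iso H^4(\PP,\Q_p(2))$, hence \eqref{trace}.

For claim (2) we use the following formulas, proved in Section~\ref{proofERL}.

\begin{theorem}\label{ERL}{\rm (Explicit reciprocity law)}
\begin{enumerate}
\item[(i)] For $x\in D(K)$, $f\in\so(D)$ and $b\in H^1(K,\Q_p)$,
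\[
\Tr_D(\delta(f)\cup b\cup[x])=\Tr_K(\delta(f(x))\cup b).
\]
\item[(ii)] There is a sign $\varepsilon$ such that, for $f\in\so(D)_0$ and
$g\in\so(B^\dagger)_0$,
\[
\Tr_D(\delta(f)\cup\lambda\cup\partial\delta(g))=\varepsilon\Tr_{K/\Q_p}\res(f\,dg).
\]
\end{enumerate}
\end{theorem}

The spaces to be paired are
\begin{align*}
H^i(D,\Q_p(j))&=H^i(K,\Q_p(j))\oplus\wt H^i(D,\Q_p(j)),\\
H^{4-i}_c(D,\Q_p(2-j))&=\big(H^{2-i}(K,\Q_p(1-j))\cup[0]\big)\oplus
\partial\wt H^{3-i}(B^\dagger,\Q_p(2-j)).
\end{align*}
Since $\gamma_{D,i}$ is a map of Fr\'echet spaces, we may compute it on elements. The first
summands are in perfect duality by (G1). The second summands vanish unless $j=1$ and
$i=1,2$. In those cases they consist of the classes $\delta_i(f)$, $f\in\so(D)_0$, and
$\partial\delta_{3-i}(g)$, $g\in\so(B^\dagger)_0$.

By Theorem~\ref{ERL}(i) with $x=0$, the class $\delta_i(f)$ is orthogonal to
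$H^{2-i}(K,\Q_p)\cup[0]$. So $\gamma_{D,i}$ is block triangular. The map $\partial$ commutes
up to sign with the cup product by $\lambda$. By Theorem~\ref{ERL}(ii), the second diagonal
block is therefore given, up to sign, by the perfect pairing \eqref{residue}.
\end{proof}

\subsection{Proof of the explicit reciprocity law}\label{proofERL}
(i) For constant $f$ the formula says that $\Tr_D(\theta_x)=1$. So we may assume that
$f(x)=0$, and also that $b$ comes from $H^1(K,\Z_p)$. Let $n\geq0$. On a small enough disc
$D'$ around $x$ we have $|f|\leq|p|^{n+2}$, so that
\[
\delta(f)|_{D'}=p^n\kappa(\exp(p^{-n}f)).
\]
The class $[x]$ is integral and supported at $x$. By excision, the product
$\delta(f)\cup b\cup[x]$ can be computed on $D'$, so it comes from
$p^nH^4_{\{x\}}(\PP,\Z_p(2))$. Its trace thus lies in $p^n\Z_p$. As $n$ is arbitrary, the
trace is $0$.

(ii) Let $\varepsilon$ be the sign in \eqref{cft}. Fix $f=\sum_{m\geq1}a_mT^m$, and let
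$\phi(g)$ be the difference of the two sides. This is a continuous $\Q_p$-linear form on
$\so(B^\dagger)_0$. For $x\in D(K)$, set
\[
g_x=\log(1-x/T)=-\sum\nolimits_{m\geq1}\tfrac1m\,x^mT^{-m}.
\]
Then $\delta(g_x)$ is the Kummer class of the rational function $(T-x)/T$. Hence
$\partial\delta(g_x)=[x]-[0]$. By (i) and \eqref{cft},
\[
\Tr_D(\delta(f)\cup\lambda\cup\partial\delta(g_x))=\varepsilon\Tr_{K/\Q_p}f(x).
\]
On the other hand, $\res(f\,dg_x)=\sum_m a_mx^m=f(x)$. Thus $\phi(g_x)=0$.

Replacing $x$ by $tx$, we get $\sum_{m\geq1}\frac1m\phi(x^mT^{-m})\,t^m=0$ for all
$t\in\Z_p$. A convergent power series that vanishes on $\Z_p$ is zero, so
$\phi(x^mT^{-m})=0$ for all $m$ and $x$. For fixed $m$, the powers $x^m$ fill a nonempty
open subset of $K$ as $x$ runs over $D(K)\setminus\{0\}$, so they span $K$ over $\Q_p$.
Therefore $\phi$ vanishes on the dense subspace $T^{-1}K[T^{-1}]$, and $\phi=0$.\qed

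\section{Arithmetic Poincar\'e duality}
We now prove Theorem~\ref{main} for proper, affinoid, and Stein curves, in this order.

\subsection{The case of proper curves}\label{proper}
This case is classical (see \cite{Sai}), and we only recall the argument. Claim (1) was
seen in Section~\ref{traces}. A smooth proper curve $Y$ is projective, and its analytic and
algebraic \'etale cohomologies with finite coefficients agree \cite[Th.~3.7.2]{Hub}. The
complex $M=\rg_{\eet}(Y_{\overline K},\Z/p(j))$ has finite total cohomology. Poincar\'e
duality for algebraic curves identifies $\R\Hom_{\Z/p}(M,\Z/p(1))$ with
$\rg_{\eet}(Y_{\overline K},\Z/p(2-j))[2]$.

Apply (G1) to $M$. We find that $\rg_{\eet}(Y,\Z/p(j))$ has finite total cohomology and is
dual to $\rg_{\eet}(Y,\Z/p(2-j))[4]$. It follows that the $p$-complete complexes
$\rg(Y,\Z_p(j))$ and $\rg(Y,\Z_p(2-j))[4]$ are perfect and dual to each other. Inverting $p$
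gives claims (2) and (3).

\subsection{The case of dagger affinoid curves}
Let $X=Z^\dagger$, where $Z$ is a geometrically connected affinoid domain in a smooth curve
without boundary. We first recall a well-known construction (compare \cite{vdP,Col}).

\begin{lemma}\label{glue}
After a finite extension of $K$, there is a smooth, projective, geometrically connected
curve $Y$ containing a neighborhood of $Z$, such that $U=Y\setminus Z$ is a finite disjoint
union of open discs $D_k=\{|T_k|<1\}$.
\end{lemma}
\begin{proof}
An affinoid neighborhood of $Z$ embeds in a smooth projective curve $Y_0$ \cite{vdP,FM}.
For a suitable model of $Y_0$ we have $Z=\spe^{-1}(\mathfrak z)$, with $\mathfrak z$ open
in the special fiber \cite[\S4]{BL2}. After a finite extension, every model is dominated by
a semistable one \cite[Th.~2.3]{Liu}, so we may take the model semistable.

Let $\overline{\mathfrak z}$ be the closure of $\mathfrak z$. Then
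$\spe^{-1}(\overline{\mathfrak z})$ is an open neighborhood of $Z$. It is the union of $Z$
and the finitely many formal fibers over $\overline{\mathfrak z}\setminus\mathfrak z$.
After a further extension, these fibers are open discs or open annuli
\cite[Prop.~2.2, 2.3]{BL1}. Each of their ends converges to the point of $Y_0$ over the
generic point of the corresponding branch.

In these fibers, keep only a thin annulus at each end that converges to a point of $Z$. We
get an arbitrarily small open neighborhood
\[
W=Z\sqcup\coprod\nolimits_k\{r<|T_k|<1\}
\]
of $Z$, in which the sets $Z_\rho=Z\sqcup\coprod_k\{\rho\leq|T_k|<1\}$, $r<\rho<1$, are
compact neighborhoods of $Z$. Glue the discs $\{|T_k|<1\}$ to $W$ along these annuli. The
resulting curve $Y$ is smooth, Hausdorff, geometrically connected, and without boundary. It
is compact, being the union of $Z_\rho$ and the discs $\{|T_k|\leq\rho\}$. So it is proper,
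hence projective.
\end{proof}

\begin{proposition}\label{affinoid}
Theorem~\ref{main} holds for $X=Z^\dagger$.
\end{proposition}
\begin{proof}
(i) \emph{Extension of the base field.} Suppose that the theorem holds for $X_L$, where
$L/K$ is finite Galois with group $G$. The cohomology of $X$, with or without support, is
the direct summand of $G$-invariants in that of $X_L$. The group $G$ permutes the classes
$\theta_x$ of $X_L$, so it acts trivially on $H^4_c(X_L,\Q_p(2))$. Hence restriction and
corestriction are isomorphisms in this degree, which gives \eqref{trace} for $X$. Claims
(2) and (3) follow by taking $G$-invariants. We may thus assume that we are in the
situation of Lemma~\ref{glue}.

(ii) \emph{Compact supports.} The space $H^i(Y)$ is finite dimensional, and $H^i(U)$ is
nuclear Fr\'echet by Proposition~\ref{discs}. Let $N^i$ be the kernel of $H^i(Y)\to H^i(U)$,
and let $F^i\subset H^i(U)$ be a closed complement of its image. By (F2), all the short
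exact sequences that make up \eqref{B} are split, and
\begin{equation}\label{split}
H^i_c(Z^\dagger)\simeq F^{i-1}\oplus N^i.
\end{equation}
In particular, $H^i_c(Z^\dagger)$ is nuclear Fr\'echet and the dual of \eqref{B} is exact.
Moreover $H^3(U)=H^4(U)=0$, so $H^4_c(Z^\dagger,\Q_p(2))\iso H^4(Y,\Q_p(2))$. This proves
\eqref{trace}.

(iii) \emph{Duality.} By Lemma~\ref{adjoint}, the pairings map \eqref{A} to the dual of
\eqref{B}, with squares commuting up to sign. These maps are isomorphisms on the terms
$H^i(Y)$ by Section~\ref{proper}, and on the terms $H^i_c(U)$ by Proposition~\ref{dualD}.
By the five lemma, $\gamma_{X,i}$ is an isomorphism. By (F1), $H^i(Z^\dagger)$ is then of
compact type and the maps $\gamma^c_{X,i}$ are isomorphisms.
\end{proof}

The same description gives what we need to pass to the limit.

\begin{lemma}\label{finite}
\begin{enumerate}
\item[(i)] If $Z'$ is a geometrically connected affinoid neighborhood of $Z$, the map
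$H^i_c(Z^\dagger,\Q_p(j))\to H^i_c(Z'^\dagger,\Q_p(j))$ is compact.
\item[(ii)] For $i=1,2$, the subspace $\delta_i(\so(Z^\dagger))$ has finite codimension in
the vector space underlying $H^i(Z^\dagger,\Q_p(1))$. All other groups
$H^i(Z^\dagger,\Q_p(j))$ are finite dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims pass to invariants under a finite Galois group, so we may use
Lemma~\ref{glue}.

(i) Choose $\rho<1$ with $Z_\rho\subset Z'$, and let
$U_\rho=Y\setminus Z_\rho=\coprod_k\{|T_k|<\rho\}$. The summand $N^i$ in \eqref{split} is
finite dimensional. On the summand $F^{i-1}$, our map is the composite
\[
F^{i-1}\subset H^{i-1}(U)\to H^{i-1}(U_\rho)\to H^i_{Z_\rho}(Y)\to H^i_c(Z'^\dagger).
\]
The first arrow is compact by Proposition~\ref{discs}, since restriction of functions from
an open disc to a smaller one is compact.

(ii) The map $\partial:H^i(Z^\dagger)\to\bigoplus_kH^{i+1}_c(D_k)$ in \eqref{A} has finite
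dimensional kernel. By \eqref{Hc} and Proposition~\ref{discs}, its target is finite
dimensional unless $j=1$ and $i=1,2$. In those cases, the classes
$(\partial\delta_i(g_k))_k$, with $g_k\in\so(B^\dagger)_0$, form a subspace of finite
codimension of the target.

Let $f\in\so(Z^\dagger)$. On an annulus $\{\rho<|T_k|<1\}$ we have a Laurent decomposition
$f=h_k+g_k$, with $h_k\in\so(D_k)$ and $g_k\in\so(B^\dagger)_0$ in the variable $T_k$. By
excision, the $k$-th component of $\partial$ depends only on the restriction of a class to
this annulus, and it kills the classes that extend to $D_k$. Hence
\[
\partial\delta_i(f)=(\partial\delta_i(g_k))_k.
\]
By Mayer--Vietoris for $\so_Y$, the cokernel of $f\mapsto(g_k)_k$ embeds in $H^1(Y,\so_Y)$,
which is finite dimensional. So $\partial\delta_i$ has finite dimensional cokernel, and
therefore so does $\delta_i$.
\end{proof}

\subsection{The case of Stein curves}
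\begin{proposition}\label{stein}
Theorem~\ref{main} holds for a Stein curve $X$.
\end{proposition}
\begin{proof}
(i) \emph{Exhaustion.} Write $X=\bigcup_nZ_n$, where each affinoid $Z_n$ is a Weierstrass
domain of $Z_{n+1}$ contained in its interior. Replace $Z_n$ by its connected component
through a fixed closed point. For $n$ large, the finitely many geometric points above that
point lie in one component of $Z_{n,C}$. So we may assume that all $Z_n$ are geometrically
connected. The image of $\so(X)$ is dense in $\so(Z_{n+1})$, and $Z_n$ has a basis of
Weierstrass neighborhoods in $Z_{n+1}$. Hence $\so(X)$ is dense in $\so(Z_n^\dagger)$.

We have
\[
\rg(X)=\R\lim\nolimits_n\rg(Z_n^\dagger),\qquad H^i_c(X)=\colim_nH^i_c(Z_n^\dagger),
\]
compatibly with the pairings and with the classes $\theta_x$. So \eqref{trace} for $X$
follows from Proposition~\ref{affinoid}.

(ii) \emph{Kernels of the transition maps.} Fix $i,j$ and set
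$V_n=H^{4-i}_c(Z_n^\dagger,\Q_p(2-j))$. By Proposition~\ref{affinoid}, the $V_n$ are nuclear
Fr\'echet, and the pairings identify $\{H^i(Z_n^\dagger,\Q_p(j))\}_n$ with $\{V_n^*\}_n$.
The maps $V_n\to V_{n+1}$ are compact by Lemma~\ref{finite}(i).

We claim that $N_n=\bigcup_m\ker(V_n\to V_m)$ is finite dimensional. By
Lemma~\ref{finite}(ii), we may assume that $j=1$ and $i=1,2$. An element of $N_n$ is
orthogonal to every class that comes from $X$, in particular to $\delta_i(\so(X))$. By
density, it is orthogonal to $\delta_i(\so(Z_n^\dagger))$. This subspace has finite
codimension in $V_n^*$ by Lemma~\ref{finite}(ii), which proves the claim.

(iii) \emph{Duality.} Lemma~\ref{limit} now applies in every degree. It shows that
$V=H^{4-i}_c(X,\Q_p(2-j))$ is of compact type, and that
$\R^1\lim_nH^{i-1}(Z_n^\dagger,\Q_p(j))=0$. Thus $\gamma_{X,i}$ is the composite of the
isomorphisms
\[
H^i(X,\Q_p(j))\iso\lim\nolimits_nH^i(Z_n^\dagger,\Q_p(j))\iso\lim\nolimits_nV_n^*=V^*.
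\]
By (F1), $H^i(X,\Q_p(j))$ is nuclear Fr\'echet and the maps $\gamma^c_{X,i}$ are
isomorphisms.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
In the proof of Lemma~\ref{limit} the Smith spaces $S_n$ are projective, so
$\R\underline{\Hom}(V,\Q_p)=\R\lim_nS_n^*=V^*$. For $X$ proper or Stein we therefore also
recover the derived duality of \cite{CGN}:
\[
\rg(X,\Q_p(j))\iso\R\underline{\Hom}_{\Q_p}\big(\rg_c(X,\Q_p(2-j))[4],\Q_p\big).
\]
\end{remark}

\end{document}
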